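\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\renewcommand{\phi}{\varphi}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{re}[thm]{Remark}

\begin{document}

\title{A short proof of the irreducible control theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that a product of irreducible subvarieties of a matrix group, all
passing through the identity, maps birationally to the group. Draisma
proved that once this product is repeated often enough, the
factorisations of the matrices in any irreducible set again form an
irreducible set. We derive this theorem in half a page from the lower
bound on the dimension of fibres. The argument needs no derivatives, no
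openness or flatness, and no Euclidean topology. It also shortens the
proof of Draisma's theorem on one-parameter subgroups, in which we then
lower the number of factors to the dimension of the group plus one.
\end{abstract}

\maketitle

\section{Two introductory examples} \label{sec:Two}

\subsection{The plane generated by a parabola} \label{ssec:Parabola}

In the additive group $\CC^2$, the difference of two points on the
standard parabola is
\[ (s,s^2)-(t,t^2)=(a,ab), \quad \text{where } a:=s-t
\text{ and } b:=s+t. \]
To write a target $(p,q)$ as a sum of $k$ such differences, we have to
solve
\[ a_1+\cdots+a_k=p, \qquad a_1b_1+\cdots+a_kb_k=q. \]
Where $a_i \neq 0$, these equations express $a_i$ and $b_i$ in the other
unknowns. So for $k \geq 2$ the solution set contains $k$ irreducible
open pieces, one for each $i$, and these pieces overlap. They miss only
the solutions with $a_1=\cdots=a_k=0$.

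For $k=2$ and $p=q=0$ the missed solutions form an extra component: the
solution set is the union of the planes $a_1=a_2=0$ and
$a_1+a_2=b_1-b_2=0$. For $k \geq 3$ this cannot happen. The missed
solutions have codimension at least $k$ in $\CC^{2k}$, whereas every
component of a set defined by two equations has codimension at most $2$.
Hence the solution set is irreducible. We will see that the same argument
works in every group.

\subsection{The LU-decomposition with one more parameter} \label{ssec:LU}

Sometimes a single piece covers the whole solution set. Let $N$ be the
$m \times m$-matrix with ones just below the diagonal and zeros
elsewhere. For $g \in \GL_m(\CC)$, the $(i,j)$-entry of $g\exp(tN)$ is
the $(j-1)$-st derivative of
\[ p_i(t):=\sum_{r=1}^m g_{ir} \frac{t^{r-1}}{(r-1)!}. \]
The leading principal minors of $g \exp(tN)$ are therefore Wronskians of
linearly independent polynomials, and vanish for only finitely many $t$.
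For each of the other values of $t$, and only for those, there is a
factorisation $g=LU\exp(-tN)$ with $L$ lower triangular and $U$ upper
unitriangular, and it is unique. So the factorisations of $g$ form a line
with finitely many points removed, which is irreducible.
Proposition~\ref{prop:PlusOne} extends this to all connected groups.

\subsection*{Organisation}
Section~\ref{sec:Intro} fixes the notation, states the results and
compares our argument with earlier ones. Section~\ref{sec:Proofs}
contains the complete proof of the main theorem, Theorem~\ref{thm:Main}.
In Section~\ref{sec:Examples} we treat $\SL_2(\CC)$ and prove
Theorem~\ref{thm:Any} and Proposition~\ref{prop:PlusOne}.

\section{Introduction and results} \label{sec:Intro}

We work in the setting of \cite{Draisma22}. Thus $G$ is a complex linear
algebraic group, and for each letter $a$ of an alphabet $A$ we are given
an irreducible subvariety $X_a \subseteq G$ with $1 \in X_a$. To a word
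$w=w_1 \ldots w_l$ we attach the irreducible variety
$X_w:=X_{w_1} \times \cdots \times X_{w_l}$ and the morphism
\[ \mu_w:X_w \to G, \quad (x_1,\ldots,x_l) \mapsto x_1 \cdots x_l. \]
For the empty word, $X_w$ is a point and is mapped to $1$. We say that
$w$ {\em contains} $u$ if $w=sut$ for some words $s,t$. The topology is
always the Zariski topology, and irreducible sets are nonempty by
convention.

\begin{de}
The word $w$ is {\em surjective} if $\mu_w$ is surjective. It is
{\em birational} if each point in some dense open subset of $G$ has
exactly one pre-image, and {\em irreducible} if $\mu_w^{-1}(Y)$ is
irreducible for every irreducible subset $Y \subseteq G$, closed or not.
If all words that contain a certain fixed word are irreducible, then
$(X_a)_{a \in A}$ has the {\em irreducible control property}.
\end{de}

The following two theorems are due to Draisma \cite[\S2]{Draisma22}. Our
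purpose is to simplify their proofs.

\begin{thm} \label{thm:Main}
Let $u$ be a birational word and put $k:=\dim G+1$. Then every word
\[ w=v_0\,u\,v_1\,u \cdots v_{k-1}\,u\,v_k, \]
where $v_0,\ldots,v_k$ are arbitrary and possibly empty words, is
irreducible. In particular, every word containing $u^k$ is irreducible,
and $(X_a)_{a \in A}$ has the irreducible control property.
\end{thm}

This is slightly more than is proved in \cite{Draisma22}, where
$\dim G+2$ adjacent copies of $u$ are used and the collection is assumed
to generate $G$ and to be closed under inversion. By
\S\ref{ssec:Parabola}, the theorem would be false with $k=\dim G$.

In the second theorem, a {\em one-parameter subgroup} is a closed,
connected subgroup of dimension one. We leave out the trivial group, for
which the empty word will do.

\begin{thm} \label{thm:Any}
If $G$ is connected of dimension $n \geq 1$, then there are one-parameter
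subgroups $X_1,\ldots,X_n$ of $G$ and a word $v$ with fewer than $3n/2$
letters such that all words containing $v$ are irreducible.
\end{thm}

An irreducible word in one-parameter subgroups has at least $n$ letters,
and Draisma asks whether a length close to $n$ can be achieved. A short
additional argument, not needed for either theorem, shows that it can.

\begin{prop} \label{prop:PlusOne}
In Theorem~\ref{thm:Any}, the subgroups and the word can be chosen such
that $v$ has at most $n+1$ letters.
\end{prop}

\begin{re}
The proof of Theorem~\ref{thm:Main} in \cite[\S3]{Draisma22} has three
stages. First, the critical locus of $\mu_{u^k}$ is bounded by a product
of $k$ critical loci. Next, a dimension count and the implicit function
theorem show that $\mu_{u^k}$ is open in the Euclidean topology. Finally,
one solves for the coordinates in one further copy of $u$, and uses
openness to perturb an arbitrary factorisation into one obtained in this
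manner.

We take two ideas from that proof: solving for a copy of $u$, which is
Lemma~\ref{lm:Solve} below, and comparing the dimension of a fibre with
that of a product of $k$ proper closed subsets. Our contribution is to
solve for {\em each} of the copies in turn. The set that is then missed
is itself such a product, so that the count applies to it directly.
Critical loci, open words and the perturbation argument all become
unnecessary.
\end{re}

\begin{re}
The maps $\mu_w$ are convolutions of morphisms in the sense of Glazer and
Hendel. They prove in \cite[Theorem B]{GH18} that a convolution of
$\dim G$ dominant morphisms from smooth irreducible varieties is flat,
and they obtain similar thresholds for reduced and for normal fibres. As
flat maps are open, this already lowers Draisma's $\dim G+2$ to
$\dim G+1$ when the $X_a$ are smooth. Irreducibility of the fibres of
convolutions is studied, together with flatness, in \cite{GH19} and
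\cite[\S4]{BG25}. We use none of these results.
\end{re}

\section{Proofs} \label{sec:Proofs}

We need two textbook facts about a dominant morphism $f:V \to W$ of
irreducible complex varieties.
\begin{enumerate}
\item[(a)] If the general fibre of $f$ is a single point, then $f$
restricts to an isomorphism between dense open subsets of $V$ and $W$;
see \cite[Proposition 7.16]{Harris92} and
\cite[Corollary I.4.5]{Hartshorne77}.
\item[(b)] Each irreducible component of a fibre of $f$ has codimension
at most $\dim W$ in $V$; see \cite[I.\S8]{Mumford88}.
\end{enumerate}

Let $u$ be a birational word. Then $G$ is the closure of $\mu_u(X_u)$,
and so is irreducible. Using (a), fix dense open sets $O \subseteq X_u$
and $P \subseteq G$ such that $\mu_u:O \to P$ is an isomorphism, and call
its inverse $\phi$.

\begin{lm} \label{lm:Solve}
Let $w=sut$ and let $Y \subseteq G$ be irreducible. Then the set
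\[ \{(a,x,b) \in X_s \times O \times X_t \mid \mu_w(a,x,b) \in Y\} \]
is irreducible or empty.
\end{lm}

\begin{proof}
This set is the image of the continuous map
\[ (a,y,b) \mapsto
\bigl(a,\ \phi(\mu_s(a)^{-1}\, y\, \mu_t(b)^{-1}),\ b\bigr), \]
defined on the open subset of $X_s \times Y \times X_t$ where the
argument of $\phi$ lies in $P$. And $X_s \times Y \times X_t$ is
irreducible, being dense in the irreducible variety
$X_s \times \overline{Y} \times X_t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
If $\dim G=0$, then $G$ and $X_w$ are points, so assume that $k \geq 2$.
For $x \in X_w$ let $x^{(1)},\ldots,x^{(k)} \in X_u$ be the blocks of
coordinates that belong to the $k$ copies of $u$. Let $Y \subseteq G$ be
irreducible, put $F:=\mu_w^{-1}(Y)$, and consider the open subsets
\[ F_i:=\{x \in F \mid x^{(i)} \in O\}, \quad i=1,\ldots,k, \]
of $F$.

{\em Any two of the $F_i$ meet.} Let $i<j$ and pick $y \in Y$. The dense
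open sets $P$ and $yP^{-1}$ intersect, so $y=pp'$ with $p,p' \in P$. The
point with $\phi(p)$ in block $i$, with $\phi(p')$ in block $j$, and with
$1$ in all other positions lies in $F_i \cap F_j$.

By Lemma~\ref{lm:Solve} each $F_i$ is now irreducible, so
$F_i \cap F_j$ is dense in both $F_i$ and $F_j$. Hence all the $F_i$ have
the same closure $Z$ in $F$, and $Z$ is irreducible.

{\em We have $Z=F$.} Let $C$ be an irreducible component of a fibre
$\mu_w^{-1}(y)$ with $y \in Y$. The image of $\mu_w$ contains $P$, so by
(b) the codimension of $C$ in $X_w$ is at most $\dim G$. The points of
$X_w$ with all $k$ blocks outside $O$ form the product of
$(X_u \setminus O)^k$ with the remaining factors of $X_w$. This set is
empty or has codimension at least $k>\dim G$, so it does not contain $C$.
Thus for some $i$ the open subset $C \cap F_i$ of $C$ is nonempty, hence
dense in $C$, and therefore $C \subseteq Z$. Since these components $C$
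cover $F$, we conclude that $F=Z$.
\end{proof}

If $\mu_u$ is an open embedding, then we can take $O=X_u$, and the set in
Lemma~\ref{lm:Solve} is all of $\mu_w^{-1}(Y)$. This proves the
following.

\begin{cor} \label{cor:Embedding}
If $\mu_u$ is an open embedding with dense image, then every surjective
word containing $u$ is irreducible. \qed
\end{cor}

\begin{re}
If the conclusion of (a) is taken as the definition of a birational word,
then this section is valid over every algebraically closed field.
\end{re}

\section{Examples} \label{sec:Examples}

\subsection{The case of $\SL_2(\CC)$}

Let $X_1$ and $X_2$ be the groups of upper and lower unitriangular
matrices in $\SL_2(\CC)$, each parametrised by its off-diagonal entry.
Draisma shows in \cite[\S4]{Draisma22} that $12121$ is not irreducible,
while all words containing $121212$ are. Our argument recovers the
positive statement if we let the blocks overlap.

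The words $121$ and $212$ are birational, and for $O$ we may take the set
where the middle parameter is nonzero. Let $w$ contain $121212$, with
parameters $t_1,\ldots,t_6$. For $i=2,\ldots,5$, let $F_i$ be the part of
$F=\mu_w^{-1}(Y)$ where $t_i \neq 0$; it is irreducible or empty by
Lemma~\ref{lm:Solve}. The locus $t_2=\cdots=t_5=0$ has codimension
$4>\dim \SL_2(\CC)$, so the union of the $F_i$ is dense in $F$. The sets
$F_2$ and $F_5$ come from disjoint blocks and therefore meet, as before.
In the parametrisation of $F_3$ from Lemma~\ref{lm:Solve}, $t_5$ is one
of the free coordinates, so $F_3$ is empty or meets $F_5$. Likewise,
$F_4$ is empty or meets $F_2$. Hence $F$ is irreducible.

\subsection{The case of an arbitrary connected group}

We start from the same structure theory as \cite{Draisma22}. Write
$G=L \ltimes R$ with $L$ reductive and $R$ the unipotent radical
\cite{Mostow56}. Let $TU_+$ and $TU_-$ be opposite Borel subgroups of
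$L$, with common maximal torus $T$ and unipotent radicals $U_+$ and $U_-$
of dimension $l$. Multiplication embeds $U_- \times T \times U_+$ as an
open subset of $L$ \cite[\S28.5]{Humphreys75}. Hence it embeds
$U_- \times T \times U_+ \times R$ as an open subset
\[ \Omega=U_-B \subseteq G, \quad \text{where $B$ is the subgroup }
TU_+R. \]

Each of $U_-,T,U_+,R$ is isomorphic as a variety, via multiplication, to
a product of one-parameter subgroups. For $T$ this is clear. For a
unipotent group with Lie algebra $\mathfrak{h}$, choose a complete flag
of ideals $\mathfrak{h}=\mathfrak{h}_1 \supset \mathfrak{h}_2 \supset
\cdots$ and vectors $e_i \in \mathfrak{h}_i \setminus
\mathfrak{h}_{i+1}$; then $\exp(\mathfrak{h}_i)=\exp(\CC e_i) \ltimes
\exp(\mathfrak{h}_{i+1})$. We obtain one-parameter subgroups
$X_1,\ldots,X_n$ such that $U_-=X_1 \cdots X_l$ and such that, for the
word $u:=12\ldots n$, the map $\mu_u$ is an open embedding with image
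$\Omega$.

\begin{proof}[Proof of Theorem~\ref{thm:Any}]
Every translate $g\Omega$ meets $\Omega$, so
\[ G=\Omega\,\Omega^{-1}=U_-BU_-=\Omega\, U_-. \]
Hence the word $v:=u\,12\ldots l$ is surjective. Every word containing
$v$ is then surjective as well, and irreducible by
Corollary~\ref{cor:Embedding}. The length of $v$ is $n+l$, and $2l<n$
because either $l=0$ or $\dim T>0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:PlusOne}]
If $l=0$, the word above has length $n$. Otherwise let $e$ be a sum of
nonzero root vectors in the Lie algebra $\mathfrak{u}_-$ of $U_-$, one
for each negative simple root. As $e \notin
[\mathfrak{u}_-,\mathfrak{u}_-]$, we may choose the flag in
$\mathfrak{u}_-$ such that $X_1=\exp(\CC e)$. The element $\exp(e)$ is
regular unipotent, and so lies in only one Borel subgroup of $L$
\cite[\S3]{Steinberg65}. The Borel subgroups of $G$ are the pre-images of
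those of $G/R \cong L$. Hence $B_-:=U_-TR$ is the only Borel subgroup of
$G$ that contains $X_1$.

We take $v:=u1$. By Corollary~\ref{cor:Embedding} it is enough to show
that the closed set $K:=G \setminus \Omega X_1$ is empty. Since
$\Omega=B_-U_+$, we have $B_-KX_1=K$. So the image of $K$ in the
projective variety of cosets $B_-g$ is closed and stable under $X_1$. If
it is nonempty, then Borel's fixed point theorem
\cite[\S21.2]{Humphreys75} gives $g \in K$ with $B_-gX_1=B_-g$, that is,
$X_1 \subseteq g^{-1}B_-g$. It follows that $g^{-1}B_-g=B_-$. A Borel
subgroup is its own normaliser \cite[\S23.1]{Humphreys75}, so
$g \in B_- \subseteq \Omega$, which contradicts $g \in K$.
\end{proof}

\end{document}
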